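\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\RR{\mathbf{R}}
\newcommand\CC{\mathbf{C}}
\newcommand\PP{\mathbf{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\mm{\mathfrak{m}}
\newcommand\ai{\mathrm{i}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ob{ob}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Prescribing the Periods of Holomorphic Integrals\\ over Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
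\maketitle

\begin{abstract}
We prove an analogue of Haupt's period theorem for plane curves with any
given Newton polygon of genus at least three.
Every vector which satisfies Riemann's inequality is the period vector of
a holomorphic differential on such a curve, unless it describes a cover of
an elliptic curve of bounded degree.
For smooth projective plane curves of degree $d$ the threshold is
$d^2/9+O(d)$, and an error term of order $d$ is necessary.
The same law holds on every smooth projective toric surface.
\end{abstract}

\section{Introduction}

The integrals of a holomorphic differential $\omega\neq0$ over a symplectic
homology basis of a Riemann surface of genus $g\geq2$ form its
\textit{period character} $\chi=(x;y)\in\CC^g\times\CC^g$.
It is subject to two restrictions. First,
\[
\vol\chi:=\im(\bar x\cdot y)>0 .
\]
Secondly, if the periods generate a lattice $\Lambda$, then integration of
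$\omega$ defines a branched cover of $\CC/\Lambda$, whose degree
$n=\vol\chi/\mathrm{area}(\CC/\Lambda)$ is at least $2$.
Haupt \cite{Haupt} proved in 1920 that there are no other restrictions.

Plane curves are very special Riemann surfaces. Those of degree $d$ have
only about $g$ moduli, and cutting and pasting flat surfaces does not
preserve planarity. On the other hand, their periods can be computed near
the tropical limit. Iwao \cite{Iwao} proved that the period matrix $B_\ep$
of a degenerating plane curve satisfies
\begin{equation}\label{eq:iwao}
-2\pi\ai\ep\,B_\ep\to B_T\qquad(\ep\to0^+),
\end{equation}
where $B_T$ is the tropical period matrix of Mikhalkin and Zharkov
\cite{MZ}. In this paper we study the inverse problem:
``Which numbers can be prescribed as the periods of a holomorphic integral
over a plane curve?''

Several authors have revisited Haupt's theorem.
Kapovich \cite{Kap} reproved it by classifying the orbit closures of
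$\mathrm{Sp}(2g,\ZZ)$ on characters.
Calsamiglia, Deroin and Francaviglia \cite{CDF} studied the connectedness
of the set of differentials with given periods.
Le Fils \cite{LeFils} and Bainbridge, Johnson, Judge and Park \cite{BJJP}
prescribed the orders of the zeros of $\omega$, and the latter paper covers
the hyperelliptic components of strata. Less is known for plane curves.
Density theorems for curves covering an elliptic curve go back to Colombo
and Pirola \cite{CP} (see \cite{dGF} for real plane curves), but they do
not prescribe the degree of the cover.
Extending work of Debarre and Klassen \cite{DK}, Smith and Vogt
\cite[\S2.3]{SV} obtained a necessary condition: a smooth ample curve $C$
on a regular surface has no map of degree less than $C^2/9$ onto an
elliptic curve.

Our main theorem (Theorem \ref{thm}) provides the converse.
For every Newton polygon with $g\geq3$, all characters of positive volume
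occur, except for lattice characters of bounded degree.
For smooth curves of large degree $d$ in $\PP^2$ the lattice characters
behave as follows, whatever the lattice is:
\begin{center}
\begin{tabular}{ll}
$n<d^2/9+(d-1)/18$ and $n\neq d^2/9$\,: & none occurs,\\
$n\geq d^2/9+8d$\,: & all occur.
\end{tabular}
\end{center}
Thus for plane curves Haupt's bound $2$ is replaced by $d^2/9+O(d)$.
The $O(d)$ degrees between the two bounds are not classified here.

In Section \ref{sec2} we use (\ref{eq:iwao}) to produce an explicit open
set of period characters. As in \cite{Kap}, the symplectic group spreads
this set over almost all characters. This argument does not locate the
threshold. For that purpose Section \ref{sec3} gives two constructions of
covers of a given elliptic curve, which work below and above the degree
$C^2/8$ respectively.
\bigskip

{\bf Note :}
We work over $\CC$. The letter $\Delta$ denotes a convex lattice polygon,
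$g$ the number of its interior lattice points, $S$ its toric surface and
$H$ the corresponding very ample divisor. We put
$v:=H^2=2\,\mathrm{area}(\Delta)$.
A \textit{$\Delta$-curve} is a smooth member of $|H|$; it has genus $g$.
We call $\Delta$ \textit{smooth} if $S$ is smooth.
For the standard triangle we have $v=1$, and the $d\Delta$-curves are the
smooth curves of degree $d$ in $\PP^2$.

\section{Periods near the tropical limit}\label{sec2}

In this section $\Delta$ is any polygon with $g\geq3$.

\subsection{Period characters}

We regard $\chi=(x;y)\in\CC^g\times\CC^g$ as a homomorphism
$\ZZ^{2g}\to\CC$. If $\vol\chi>0$ and the image is a lattice $\Lambda$, we
call $\chi$ a \textit{lattice character} of \textit{degree}
$\vol\chi/\mathrm{area}(\CC/\Lambda)$.

\begin{defi}
The character $(x;y)$ is \textit{$\Delta$-realisable} if there are a
$\Delta$-curve $C$, a symplectic basis $\alpha_i,\beta_i$ of $H_1(C;\ZZ)$
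and a holomorphic differential $\omega$ on $C$ with
$\int_{\alpha_i}\omega=x_i$ and $\int_{\beta_i}\omega=y_i$.
\end{defi}

This property is invariant under $\mathrm{Sp}(2g,\ZZ)$ and $\CC^\times$.
If $\vol\chi>0$, the closure of the image of $\chi$ is $\CC$, a complex
multiple of $\RR+\ai\ZZ$, or a lattice.

\begin{theorem}[{Kapovich \cite{Kap}; see \cite[Proposition 3.10]{CDF}}]
\label{kap}
Let $g\geq3$ and $\vol\chi>0$, and let $\Lambda$ be the closure of the
image of $\chi$. Then the closure of $\mathrm{Sp}(2g,\ZZ)\chi$ consists of
the characters of volume $\vol\chi$ whose image lies in $\Lambda$ and meets
every connected component of $\Lambda$.
\end{theorem}

When $\Lambda$ is a lattice this set is discrete, so it is a single orbit.
Call a cover \textit{primitive} if it is surjective on $H_1(\,\cdot\,;\ZZ)$.

\begin{cor}\label{cover}
A lattice character with image $\Lambda$ and degree $n$ is
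$\Delta$-realisable if and only if some $\Delta$-curve is a primitive cover
of $\CC/\Lambda$ of degree $n$.
\end{cor}

\subsection{Tropical period matrices}

Take a regular unimodular triangulation of $\Delta$. Let
$\mathcal N\subset\RR^{\Delta\cap\ZZ^2}$ be the open cone of the height
functions $\lambda$ which induce it. For $\lambda\in\mathcal N$ consider
the tropical curve of $\min_m(\lambda_m+m\cdot X)$. Its edge dual to an
interior edge $pp'$ of the triangulation has a lattice length
$\ell_{pp'}(\lambda)$, which is linear in $\lambda$.
Its bounded regions $\mathfrak D_p$ are indexed by the interior lattice
points $p$. We identify $\RR^g$ with the functions on $\Delta\cap\ZZ^2$
which vanish on $\partial\Delta$. In the basis $\partial\mathfrak D_p$ the
tropical period matrix is given by
\[
x\cdot B_T(\lambda)\,y=\sum_{pp'}\ell_{pp'}(\lambda)\,(x_p-x_{p'})(y_p-y_{p'}).
\]
We extend $B_T$ linearly to $\CC^{\Delta\cap\ZZ^2}$.

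\begin{lemma}\label{nondeg}
For a suitable triangulation there is a primitive vector $x_0\in\ZZ^g$
such that $y\mapsto B_T(y)\,x_0$ is an automorphism of $\RR^g$.
\end{lemma}
\begin{proof}
Moving the sides of $\mathfrak D_p$ shows that
$B_T(\lambda)_{pp'}=-\partial\,\mathrm{area}(\mathfrak D_p)/\partial\lambda_{p'}$.
By the symmetry of second derivatives,
\begin{equation}\label{eq:sym}
B_T(y)\,x=B_T(x)\,y\qquad(x,y\in\RR^g).
\end{equation}
Define $\lambda_1\in\RR^g$ by $\lambda_1(p)=-1+\eta|p|^2$ at the interior
points, with $\eta>0$ small and rational. All lattice points lift to the
lower convex hull of $\lambda_1$, and the interior ones lift to vertices.
After adding a small generic strictly convex function we obtain a
unimodular triangulation with $\lambda_1\in\overline{\mathcal N}$.
Each interior point is joined to $\partial\Delta$ by edges of the
subdivision defined by $\lambda_1$, and $\ell_{pp'}(\lambda_1)>0$ on those
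edges. Hence $B_T(\lambda_1)$ is positive definite. By (\ref{eq:sym}) we
can take for $x_0$ a rational multiple of $\lambda_1$.
\end{proof}

We fix this triangulation and $x_0$. We also fix $\lambda_0\in\mathcal N$
and put $y_0:=B_T(\lambda_0)x_0$. Note that $x_0\cdot y_0>0$.

\subsection{Approximation theorem (complex version)}

Choose very general constants $c_m$. For $\zeta\in\CC^{\Delta\cap\ZZ^2}$
let $C_\zeta\subset S$ be the curve $\sum_mc_me^{-\zeta_m}z^m=0$.
There is a translate of $\mathcal N$ such that $C_\zeta$ is smooth whenever
$\re\zeta$ lies in it, because one monomial of the principal
$A$-determinant then dominates the others \cite[Chapters 6 and 10]{GKZ}.
In this tube domain $C_\zeta$ is glued from pairs of pants according to the
triangulation. Choose a continuous symplectic basis in which the
$\alpha$-cycles are combinations of the gluing circles and the
$\beta$-cycles lift the $\partial\mathfrak D_p$. Let $B(\zeta)$ be the
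period matrix. It is holomorphic in $\zeta$. Put
\[
\Phi_\ep(\zeta):=-2\pi\ai\ep\,B(\zeta/\ep).
\]
For rational $\lambda\in\mathcal N$ the family $C_{\lambda/\ep}$ has a good
tropicalization in the sense of \cite{Iwao}. The main theorem of that paper
states that $\Phi_\ep(\lambda)\to B_T(\lambda)$ as $\ep\to0^+$.

\begin{lemma}\label{vitali}
$\Phi_\ep\to B_T$ locally uniformly on $\{\zeta\,|\,\re\zeta\in\mathcal N\}$.
\end{lemma}
\begin{proof}
The domains of the $\Phi_\ep$ exhaust this tube, and
$\re\Phi_\ep=2\pi\ep\im B$ is positive definite. Hence the matrices
$(\Phi_\ep-1)(\Phi_\ep+1)^{-1}$ are uniformly bounded. Any limit of a
subsequence equals $(B_T-1)(B_T+1)^{-1}$ at the rational points of
$\mathcal N$, and therefore everywhere. Now apply Montel's theorem.
\end{proof}

\begin{prop}\label{open}
There are an open neighbourhood $\mathcal W\subset\CC^{2g}$ of $(x_0,y_0)$
and a number $T_0$ such that $(x;\ai Ty)$ is $\Delta$-realisable for all
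$(x,y)\in\mathcal W$ and $T\geq T_0$.
\end{prop}
\begin{proof}
By Lemma \ref{nondeg}, the map $\zeta\mapsto B_T(\zeta)x_0$ is an affine
isomorphism $\lambda_0+\CC^g\to\CC^g$ which sends $\lambda_0$ to $y_0$.
By Lemma \ref{vitali} and the inverse function theorem, the equation
$\Phi_\ep(\zeta)x=y$ has a solution for all small $\ep$ and all $(x,y)$ in
a fixed neighbourhood of $(x_0,y_0)$. The differential on $C_{\zeta/\ep}$
with $\alpha$-periods $x$ has $\beta$-periods $\ai y/(2\pi\ep)$.
\end{proof}

\section{Plane Curves Covering an Elliptic Curve}\label{sec3}

In this section $\Delta$ is any smooth polygon, and we consider curves in
$|dH|$. A \textit{form of degree} $j$ is a section of $\OO_S(jH)$. Recall
that $H^1(S,jH)=0$ for all $j$. We fix an arbitrary elliptic curve
$E=\CC/\Lambda$, embed it as a cubic $\{G=0\}\subset\PP^2$, and put
$L:=\OO_E(1)$. All bounds below are independent of $E$.

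\subsection{Covers defined by three forms}

Let $r\neq0$ be a form of degree $m\geq0$. Let $\phi_0$ be a triple of
forms of degree $m+k$, $k\geq1$, such that $r$ divides $G(\phi_0)$ and the
set $\Sigma=\{r=0,\ \phi_0=0\}$ is finite. For a triple $\psi$ of forms of
degree $k$ put
\[
\phi:=\phi_0+r\psi,\qquad f:=G(\phi)/r,\qquad C:=\{f=0\}.
\]

\begin{lemma}\label{bertini}
Let $\psi$ be general. Outside $\Sigma$, the triple $\phi$ has no zero and
$C$ is smooth. If $C$ is also smooth at the points of $\Sigma$, then $\phi$
induces a primitive cover $C\to E$.
\end{lemma}
\begin{proof}
At a point where $r\neq0$, the equation $\phi=0$ imposes three conditions
on $\psi$. This proves the first assertion. The derivative of $f$ in the
direction $\dot\psi$ is $\nabla G(\phi)\cdot\dot\psi$, and
$\nabla G(\phi)\neq0$ wherever $\phi\neq0$. The second assertion follows by
generic smoothness.

Let $\mathcal Z$ be the set of points $(P,\xi)$ in the total space of
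$\OO(kH)^3$ such that $r(P)\neq0$ and $\phi_0(P)+r(P)\xi$ is a non-zero
vector over $E$. This is a smooth connected fourfold, and $\mathcal Z\to E$
is a fibre bundle with connected fibres. The forms of degree $k$ and the
components of $\xi$ embed $\mathcal Z$ in a projective space. A general
linear section of codimension three has equations $\xi=\psi(P)$, so it is
$C\setminus\{r=0\}$. By the Lefschetz theorem for quasi-projective
varieties \cite[Theorem 1.1]{FL}, its fundamental group surjects onto
$\pi_1(\mathcal Z)$, and hence onto $\pi_1(E)$.
\end{proof}

\subsubsection*{Example}
Take $r=1$ and $\phi_0=0$. Then $C=\{G(\psi)=0\}$ has $d=3k$, and it is a
primitive cover of $E$ of degree $vk^2=vd^2/9$.

\subsection{Covers of small degree}

We now allow two kinds of base points on a curve of multiplicity five.
Changing the kind of one base point will change the degree of the cover by
one.

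\begin{prop}\label{small}
Let $u\geq1$, $b$ and $I$ be integers with
\[
u(2u+1)v\leq I\leq u(b-2u)v,
\]
and put $d=6b-5u$. Then some smooth $C\in|dH|$ is a primitive cover of $E$
of degree $4b(b-u)v-I$.
\end{prop}

\begin{proof}
\textit{The cubic.}
Choose $e\in E$ such that $L(-3e)$ has order exactly two. Then $6e$ is cut
out by a smooth conic. In suitable coordinates $e=[0:0:1]$ and
\begin{equation}\label{eq:G}
G=(X_1X_2-X_0^2)\,G_1-X_1^3 ,
\end{equation}
with $G_1$ linear. We have $G_1(e)\neq0$ because $E$ is smooth.

\textit{The base points.}
Let $Z_j=\{z_j=0\}$ $(1\leq j\leq u)$ be general members of $|H|$, and put
$z=z_1\cdots z_u$. Pick's formula gives $v\geq2g$. Hence line bundles of
degree at least $v$ on $Z_j$ are non-special and free from base points.

Let $w_1$ be a general form of degree $b$. It has $bv$ simple zeros on each
$Z_j$, away from the nodes of $\{z=0\}$. Choose subsets $T_j\subset Z_j$ of
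these zeros with
\[
(2u+1)v\leq\sharp T_j\leq(b-2u)v,\qquad\textstyle\sum_j\sharp T_j=I .
\]
There is a form $w_2$ of degree $b-u$ with the following properties:
\begin{itemize}
\item among the zeros of $w_1$ on $Z_j$, it vanishes exactly on $T_j$;
\item $w_1,w_2$ are local coordinates at each point of $T_j$.
\end{itemize}
Indeed, subtract from $(b-u)H|_{Z_j}$ the set $T_j$ and the $(u-1)v$ nodes
on $Z_j$. The result has degree at least $v$. So the first property can be
achieved on each $Z_j$ with prescribed values at the nodes. Glue these
sections and lift them to $S$. Adding a general multiple of $z$ gives the
second property.

The bundle $\OO_{Z_j}(T_j-2uH)$ has degree at least $v$. Hence
$\OO_{Z_j}(-2uH)$ has a rational section $\mu_j$ whose polar divisor is
exactly $T_j$. Write $w=(w_1,w_2)^T$, and lift $\mu_jw|_{Z_j}$ to a pair
$w^{(j)}$ of forms of degrees $b-2u$ and $b-3u$. Then $z_j$ divides
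$\det(w,w^{(j)})$. Among the zeros of $w_1$ on $Z_j$, the form $w_1^{(j)}$
is non-zero exactly on $T_j$.

\textit{The curve.}
With general forms $t_j$ of degree $u+2$, define forms $h,p,q$ of degrees
$2b$, $2b-u$, $2b-2u$ by
\begin{equation}\label{eq:matrix}
\begin{pmatrix}h&p\\p&q\end{pmatrix}
=w\,w^T+\sum_{j=1}^u z_j\,t_j\,(z/z_j)^3\,w^{(j)}w^{(j)T}.
\end{equation}
Modulo $z_j^3$ the determinant is
$z_jt_j(z/z_j)^3\det(w,w^{(j)})^2\equiv0$. Therefore $hq-p^2=z^3t$ for a
form $t$. For $\phi=(zp,z^2q,h)$, equation (\ref{eq:G}) gives
\[
G(\phi)=z^5f,\qquad f=t\,G_1(\phi)-zq^3 .
\]
The form $f$ has degree $d$. We add $z^5\psi$ to $\phi$, with $\psi$
general of degree $2b-5u\geq1$. This changes $h,p,q$ only by multiples of
$z^3$, and we keep the notation. Since $h\equiv w_1^2$ modulo $z$, Lemma
\ref{bertini} applies with $r=z^5$ and $\Sigma=\{z=w_1=0\}$. It remains to
examine a point $P\in\Sigma\cap Z_j$. Let $\mm$ be its maximal ideal.

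(i) The case $P\notin T_j$. Here $w_2$ is a unit and $w_1^{(j)}\in\mm$, so
\[
\phi\equiv(zw_1w_2,\ z^2w_2^2,\ w_1^2)\pmod{\mm^3}.
\]
Thus $\phi$ generates $\mm^2$, and $f\equiv-zw_2^6\pmod{\mm^2}$. Hence $C$
is smooth at $P$, and $\phi|_C$ vanishes to order $2$.

(ii) The case $P\in T_j$. Here $w_1^{(j)}$ is a unit. Since $w_1,w_2$ are
coordinates, $\det(w,w^{(j)})$ is $z_j$ times a unit. The matrix
(\ref{eq:matrix}) vanishes at $P$, so its summands divisible by $z_j^3$
change the determinant only by an element of $z_j^3\mm$. Therefore $t$ is a
unit. Moreover $h=w_1^2+(\mathrm{unit})\,z_j$ and
$f\equiv t\,G_1(e)\,h\pmod{\mm^2}$. Hence $C$ is smooth at $P$.

On the smooth germ $\{h=0\}$ the function $z$ has order $2$, and
$p^2=-z^3t$ shows that $p$ has order $3$. So $zp$ has order $5$ there,
while $z^2q$ and $zq^3$ have order at least $5$. The ideal generated by
$\phi$ therefore has colength $5$ and contains $f$. Hence $\phi|_C$
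vanishes to order $5$.

By Lemma \ref{bertini} we obtain a primitive cover. As $\sharp\Sigma=buv$,
its degree $n$ satisfies
$3n=2bdv-2(buv-I)-5I=12b(b-u)v-3I$.
\end{proof}

\begin{cor}\label{smallcor}
Let $d$ be large. For every integer $n$ with
$v(d^2/9+8d)\leq n\leq0.126\,vd^2$, some smooth $C\in|dH|$ is a primitive
cover of $E$ of degree $n$.
\end{cor}
\begin{proof}
For $u\equiv d\pmod6$ with $1\leq u\leq d/20$, put $b=(d+5u)/6$.
Proposition \ref{small} gives all integers in $[F(u)-l(u),F(u)]$, where
\[
F(u)=v\Bigl(\frac{d^2+4du-23u^2}{9}-u\Bigr),\qquad
l(u)=\frac{vu\,(d-19u-6)}{6}.
\]
We have $F(u)-F(u-6)<3vd$ for $u\geq6$. For large $d$ we have
$l(u)\geq3vd$ at $u=19$ and at $u=d/20$, and hence between them by
concavity. So consecutive intervals overlap in this range. Finally
$F(u)<v(d^2/9+8d)$ for $u\leq18$, whereas the last admissible $u\leq d/20$
has $F(u)=\frac{457}{3600}vd^2+O(d)>0.126\,vd^2$.
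\end{proof}

\subsection{The vector bundle associated with a cover}\label{bundle}

Let $U:=\OO_E^3/L^{-1}$. It is a stable bundle of rank $2$ and degree $3$.
A non-zero vector of $\CC^3$ over a point $e\in E$ defines a section of $U$
which vanishes only at $e$. This section spans a subbundle
$\mathcal K_e\cong\OO_E(e)$. For fixed $x\in E$, the map
$e\mapsto(\mathcal K_e)_x\in\PP(U_x)$ is the projection of the cubic from
$x$, which has degree two.

Let $C=\{f=0\}\in|dH|$ be reduced and irreducible, and let $\pi:C\to E$ be
a morphism of degree $n\geq1$. Put $X:=S\times E$. We omit pull-backs from
the two factors in the notation. The quotients $U/\mathcal K_{\pi(P)}$ form
a line bundle $\mathcal Q$ on $C\times E$. Define a bundle $W$ of rank two
on $X$ by
\begin{equation}\label{eq:W}
0\to W\to U\to\mathcal Q\to0 .
\end{equation}
The restrictions of $W$ to the surfaces $S\times\{x\}$ are the bundles of
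Lazarsfeld and Reider associated with pencils of degree $2n$, as used in
\cite{SV}. They have $c_1=-C$ and $c_2=2n$.

Let $A$ be a divisor on $S$ and $\mathcal L$ a line bundle on $E$. Put
$J=C-2A$ and $\ell=\deg(U\otimes\mathcal L)$, which is odd. If a bundle $V$
of rank two surjects onto a line bundle $Q$ on a divisor $D$, the kernel
has second Chern class $c_2(V)-c_1(V)D+c_1(Q)$. Applying this, we find that
the curve class $c_2(W(A)\otimes\mathcal L)$ has
\begin{equation}\label{eq:c2}
\text{degree }\ 2n-A\cdot(C-A)\ \text{ over }E,\qquad
\text{image }\ (C-\ell J)/2\ \text{ in }S .
\end{equation}
These two data determine the class, since $H_1(S)=0$.

Our first application refines the bound of Smith and Vogt.

\begin{prop}\label{gap}
If $C$ is smooth and $d\geq5$, then $n=vd^2/9$ or
$n\geq vd^2/9+(d-1)/18$.
\end{prop}
\begin{proof}
The inequality holds if $8n\geq vd^2$, so assume $8n<C^2$. By Bogomolov's
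theorem, for each $x$ there is a divisor $A$ with $(C-2A)\cdot H>0$ such
that $W(A)|_{S\times\{x\}}$ has a non-zero section. By semicontinuity and
the countability of $\Pic S$, one $A$ serves for all $x$. Hence
$W(A)\otimes\mathcal L$ has a section $s\neq0$ for some $\mathcal L$.
Removing its divisorial zeros does not decrease $J\cdot H$. So we may
assume that $J\cdot H>0$ and that the zero locus of $s$ is a curve or
empty. By (\ref{eq:c2}),
\[
8n\geq C^2-J^2,\qquad C\sim\ell J+2R\quad\text{with }R\geq0 .
\]
Regard $s$ as an element of $H^0(S,A)\otimes H^0(E,U\otimes\mathcal L)$.
Stability of $U$ gives $\ell>0$. Since $A\cdot H<C\cdot H$, the value
$s(P)$ at a general $P\in C$ is non-zero, and it is a section of
$\mathcal K_{\pi(P)}\otimes\mathcal L$. If $\ell=1$ this bundle has degree
zero, which forces $\pi$ to be constant. Hence $\ell\geq3$.

Suppose that $\ell=3$ and $R=0$, so that $C\sim3A$. By Atiyah's
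classification $U\otimes\mathcal L$ is a translate of $U$. Thus $s$ is a
triple $\phi$ of sections of $\OO(A)$ which induces a translate of $\pi$ on
$C$, and $G(\phi)=cf$ with $c\in\CC$. We have $c\neq0$ because the rational
surface $S$ does not dominate $E$. A zero of $\phi$ would be a singular
point of $C$. Therefore $3n=A\cdot C$, that is, $n=vd^2/9$.

In all other cases $0<J\cdot H\leq(vd-2)/3$. The Hodge index theorem gives
$J^2\leq(vd-2)^2/(9v)$, and so $8n\geq\frac89vd^2+\frac49(d-1)$.
\end{proof}

Our second application concerns deformations. The normal bundle $N$ of the
graph of $\pi$ in $X$ is an extension $0\to\OO_C\to N\to\OO_C(C)\to0$.
The space $H^0(\OO_C(C))$ is the tangent space of $|dH|$ at $C$.
The coboundary map
\[
\ob:H^0(\OO_C(C))\to H^1(\OO_C)
\]
gives the obstruction to extending $\pi$ over a first order deformation of
$C$.

\begin{lemma}\label{obs}
If $H^2(X,\End W)=0$, then $\ob$ is surjective.
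\end{lemma}
\begin{proof}
It suffices to prove $H^1(N)=0$. Since $\det N=\OO_C(C)$, this space is
dual to $H^0(N\otimes K_S)$.

A local deformation of $(C,\pi)$ deforms the quotient $U\to\mathcal Q$.
This defines a map $N\to\mathrm{pr}_{S*}\mathcal Hom(W,\mathcal Q)$, which
we describe locally. Let $\kappa(e)$ generate $\mathcal K_e$, let $\sigma$
be a complementary section of $U$, and extend $\pi$ locally to a map
$\tilde\pi$ on $S$. Then $W$ has the frame $f\sigma$, $\kappa(\tilde\pi)$.
A normal vector $(\dot f,\dot\pi)$ sends this frame to $\dot f\sigma$,
$\dot\pi\,\partial_e\kappa$ modulo $\kappa$. Hence the map is
$\OO_C$-linear and injective, and
$H^0(N\otimes K_S)\subset\Hom(W,\mathcal Q\otimes K_S)$.

Since $U$ is simple, a homomorphism $W\to U\otimes K_S$ is multiplication
by a $2$-form on $S\setminus C$. Applying it to $\kappa(\tilde\pi)$ shows
that this form is regular on $S$, so it is zero. By (\ref{eq:W}),
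$\Hom(W,\mathcal Q\otimes K_S)$ therefore injects into
$H^1(\End W\otimes K_X)=H^2(\End W)^*=0$.
\end{proof}

\subsection{Covers of large degree}

Attaching tori is the classical way to realise periods
\cite{Haupt,CDF}. Inside a linear system it can be done at a cusp, since
stable reduction replaces a cusp by an arbitrary elliptic curve. We write
$T^1_P=\OO_{S,P}/(f,\partial f)$ for the space of first order deformations
of a singular point $P$ of $C$.

\subsubsection*{Attaching elliptic tails}

\begin{lemma}\label{tails}
Let $C\in|dH|$ have two ordinary cusps $P_1,P_2$ and no other singularity,
and let $\pi:C\to E$ be a morphism of degree $n_0$. Suppose that $\ob$ is
surjective and that its kernel surjects onto $T^1_{P_1}\oplus T^1_{P_2}$.
Then for every $n\geq n_0+2$ some smooth member of $|dH|$ is a primitive
cover of $E$ of degree $n$.
\end{lemma}
\begin{proof}
The linear system is versal for the two cusps. So it has local coordinates
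$(a_1,b_1,a_2,b_2,t)$ at $C$ in which the family near $P_j$ is
$\eta^2=\xi^3+a_j\xi+b_j$. Let $\tilde C_t$ be the normalisation of the
curve with $a_j=b_j=0$, and let $\tilde B(t)$ be its period matrix. Let
$(x';y')$ be the periods on $\tilde C_0$ of the pull-back of the standard
differential of $\CC/\Lambda$.

By hypothesis, $\ob$ maps the tangent space of the stratum $a_j=b_j=0$
onto $H^1(\OO_C)$, which surjects onto $H^1(\OO_{\tilde C_0})$. The
composite is the obstruction to deforming $\tilde C_0\to E$, namely the
product of the Kodaira--Spencer class with the pulled back differential.
Up to sign, this is the derivative of $t\mapsto y'-\tilde B(t)x'$. Hence
that map is a submersion at $t=0$.

Let $\eta^2=\xi^3+a(\tau)\xi+b(\tau)$ be the Weierstrass model of
$E_\tau=\CC/(\ZZ+\tau\ZZ)$. Substitute $a_j=\ep_j^4a(\tau_j)$ and
$b_j=\ep_j^6b(\tau_j)$, and blow up $(\xi,\eta,\ep_j)$ with weights
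$(2,3,1)$. We obtain a family of nodal curves of compact type, whose fibre
at $\ep_1=\ep_2=0$ is $\tilde C_t\cup E_{\tau_1}\cup E_{\tau_2}$
(cf.\ \cite[\S3.C]{HM}). Its period matrix $B(\ep,\tau,t)$ is holomorphic,
and $B(0,\tau,t)=\mathrm{diag}(\tilde B(t),\tau_1,\tau_2)$.

Let $(x_1,y_1)$ be an oriented basis of $\Lambda$, and $(x_2,y_2)$ an
oriented basis of a sublattice of index $n-n_0-1$. Put $x=(x',x_1,x_2)$ and
$y=(y',y_1,y_2)$. The character $(x;y)$ has image $\Lambda$ and degree $n$.
The equation $y=B(\ep,\tau,t)x$ holds at $\ep=0$, $\tau_j=y_j/x_j$, $t=0$,
and its derivative in $(\tau,t)$ is surjective there. So it has solutions
with $\ep_1\ep_2\neq0$. The corresponding curve is a smooth member of
$|dH|$, and it carries a differential with periods $(x;y)$.
\end{proof}

\subsubsection*{A cuspidal curve}

Let $d$ be large in terms of $\Delta$. We construct a curve as in Lemma
\ref{tails} with $n_0=vd^2/8+O(d)$. It will be residual to a nodal curve
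$R$ in the pull-back of the cubic.

There is an effective divisor $J$, depending only on $\Delta$ and the
parity of $d$, such that
\begin{equation}\label{eq:J}
dH-J\in2\Pic S,\qquad H^1(S,J)=0,\qquad H^0(S,K_S+J)=0 .
\end{equation}
Indeed, every class modulo $2$ has such a representative. On $\PP^2$ use
$0$ and a line. On a Hirzebruch surface use $0$, a fibre, a nef section,
and the sum of the last two. After a blow-up use the pull-backs of these
representatives, with and without the exceptional curve added.

Let $Z\subset S$ be defined by $\mm_{P_1}^4\mm_{P_2}^4$ for two points
$P_1\neq P_2$. In the appendix we construct the following data for
$0\leq i\leq189$: a smooth connected curve $Y_i$ of genus
$\gamma_i\in\{1,2,3\}$, a finite map $\pi_i:Y_i\to E$, a map
$\nu_i:Y_i\to S$ with image $R_i$, and a triple $\Xi_i$ of sections of
$\OO(J+R_i)$. We regard $\Xi_i$ as a rational section of $\OO(J)^3$.
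The data satisfy the following conditions.
\begin{enumerate}
\def\labelenumi{\theenumi)}
\def\theenumi{\roman{enumi}}
\item The curve $R=\sum R_i\sim(dH-3J)/2$ is nodal and disjoint from $Z$.
Its normalisation is $Y=\coprod Y_i$. The two points over each node have
distinct images in $E$.
\item There is an isomorphism $K_{Y_i}\otimes\nu_i^*\OO(J-K_S)\cong\pi_i^*L$
under which the Poincar\'e residue of $\Xi_i$ is $\pi_i^*(X_0,X_1,X_2)$.
\item $H^1(\nu_i^*T_S)=0$. Every first order deformation of the line bundle
$\nu_i^*\OO(J-K_S)$ is induced by a deformation of $\nu_i$.
\item For each point $P\notin Z$, the $\Xi_i$ with $i\geq1$ and
$P\notin R_i$ span $H^0(\OO_{Z\cup P}(J))^3$. After any one $\Xi_i$,
$i\geq1$, is omitted, the remaining ones with $i\geq1$ still span
$H^0(\OO_Z(J))^3$.
\end{enumerate}

Let $r$ be an equation of $R$ and put $A:=R+J$. For $c\in\CC^{189}$ put
\[
\phi:=r\Bigl(\Xi_0+\sum_{i\geq1}c_i\Xi_i\Bigr)\in H^0(S,A)^3 .
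\]
By ii), $G(\phi)=rf$ with $f$ a section of $3A-R\sim dH$. A variation
$\dot\Xi$ of the bracket produces
\begin{equation}\label{eq:var}
\dot f=\nabla G(\phi)\cdot\dot\Xi .
\end{equation}
The function $G$ is a submersion on $\CC^3\setminus\{0\}$. So we can
prescribe $\phi|_Z$ in such a way that $\phi(P_j)\neq0$ and $f$ has the
$3$-jet of an ordinary cusp at each $P_j$. By iv) this defines a non-empty
affine space of parameters $c$, on which no $c_i$ vanishes identically. We
take $c$ general in this space and put $C:=\{f=0\}$.

\begin{lemma}\label{cusp}
The only singularities of $C$ are the cusps $P_1,P_2$. The triple $\phi$
induces a morphism $\pi:C\to E$ of degree $n_0=vd^2/8+O(d)$. The kernel of
$\ob$ surjects onto $T^1_{P_1}\oplus T^1_{P_2}$.
\end{lemma}
\begin{proof}
By ii), $\phi$ does not vanish at the smooth points of $R$. By iv) and
(\ref{eq:var}), the argument of Lemma \ref{bertini} shows that $\phi$ has
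no zero off $R$, and that $C$ is smooth away from $P_1,P_2$ and the nodes
of $R$.

At a node $r=\xi\eta$, the linear part of $\phi$ is $\xi e_1+\eta e_2$,
where the vectors $e_1,e_2$ represent distinct points of $E$. Since $E$
contains no line, $G(\phi)$ has multiplicity exactly three. So $C$ passes
smoothly through the node, and $\phi|_C$ has a simple zero there. Hence
$\pi$ is a morphism. The curve $C$ is connected and unibranch, so it is
irreducible. If $\delta$ is the number of nodes of $R$, then
\begin{equation}\label{eq:n0}
3n_0=A\cdot C-\delta,\qquad
2\delta=R\cdot(R+K_S)-\textstyle\sum_i(2\gamma_i-2).
\end{equation}
Both $A$ and $R$ differ from $dH/2$ by a bounded class, which gives the
estimate for $n_0$.

The morphism $\pi$ extends to the family of curves given by all nearby
$c\in\CC^{189}$. So all the vectors (\ref{eq:var}) lie in the kernel of
$\ob$. By iv) they take all values on $Z$. This proves the last assertion.
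\end{proof}

\begin{lemma}\label{vanish}
The bundle $W$ associated with $(C,\pi)$ satisfies $H^2(\End W)=0$.
\end{lemma}
\begin{proof}
By i), the maps $(\nu_i,\pi_i)$ embed $Y$ in $X$. Put $V:=W(A)$ and
$M:=\det V=L(-J)$. The triple $\phi$ defines a section of $U(A)$. It maps
to zero in $\mathcal Q(A)$, so it is a section $s$ of $V$.

We claim that the zero scheme of $s$ is $Y$. Off $C\times E$ the zero set
of $s$ agrees with $Y$, and $s$ does not vanish along $C\times E$. So the
zero scheme is a locally complete intersection curve containing $Y$. By
(\ref{eq:c2}) its image in $S$ has class $R$. By (\ref{eq:n0}) and ii),
\[
3\bigl(2n_0-A\cdot(C-A)\bigr)=A\cdot R-2\delta
=R\cdot(J-K_S)+\sum_i(2\gamma_i-2)=3\sum_i\deg\pi_i .
\]
So the zero scheme has the same class as $Y$, and the claim follows. We
obtain exact sequences
\[
0\to\OO_X\to V\to I_Y\otimes M\to0,\qquad
0\to M^{-1}\to V^*\to I_Y\to0 .
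\]
By (\ref{eq:J}), Serre duality and the K\"unneth formula,
$H^2(\OO_X)=H^2(M)=H^2(M^{-1})=0$. Also $M|_Y=K_Y\otimes\nu^*\OO(-K_S)$ has
no $H^1$, since $-K_S\cdot R_i>0$ by the construction in the appendix.
Hence
\begin{equation}\label{eq:van}
H^2(V)=0,\qquad h^2(V^*)\leq h^2(I_Y),\qquad
H^2(I_Y)=H^1(\OO_Y)/H^1(\OO_X).
\end{equation}
The map $\nu^*T_S\to N_{Y/X}$ has a torsion cokernel because the $\pi_i$
are finite. So $H^1(N_{Y/X})=0$ by iii).

Consider the complex $\mathcal D=[\End V\to V]$ in degrees $0$ and $1$,
given by evaluation on $s$. Its kernel is $V^*$ and its cokernel is
$V|_Y=N_{Y/X}$. We obtain an exact sequence
\[
\mathbb H^1(\mathcal D)\xrightarrow{\ \rho\ }H^0(N_{Y/X})\to H^2(V^*)\to
\mathbb H^2(\mathcal D)\to0 .
\]
Here $\mathbb H^1(\mathcal D)$ is the space of first order deformations of
the pair $(V,s)$, and $\rho$ gives the deformation of the zero scheme.

A first order deformation $Y'$ of $Y$ in $X$ carries the line bundle
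$\det N_{Y'}\otimes M^{-1}$, which is trivial on $Y$. Its class defines a
linear map
\[
\theta:H^0(N_{Y/X})\to H^1(\OO_Y)/H^1(\OO_X).
\]
If $Y'$ is the zero scheme of a section of a deformation $V'$, then
$\det N_{Y'}$ is the restriction of $\det V'$. Thus $\theta\rho=0$. If we
deform only the maps $\nu_i$, the line bundle in question is
$K_{Y_i}\otimes\nu_i^*\OO(J-K_S)\otimes\pi_i^*L^{-1}$ on $Y_i$. Thus
$\theta$ is surjective by iii).

By (\ref{eq:van}), the cokernel of $\rho$ therefore has dimension at least
$h^2(V^*)$. It follows that $\mathbb H^2(\mathcal D)=0$. The exact sequence
$\mathbb H^2(\mathcal D)\to H^2(\End V)\to H^2(V)$ completes the proof.
\end{proof}

Lemmas \ref{obs}, \ref{tails}, \ref{cusp} and \ref{vanish} together give
the following.

\begin{prop}\label{large}
There is a constant $c_\Delta$ with the following property. For large $d$
and every integer $n\geq vd^2/8+c_\Delta d$, some smooth $C\in|dH|$ is a
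primitive cover of $E$ of degree $n$.
\end{prop}

\section{Realisation of Periods}\label{sec4}

\subsection{Main theorem}

\begin{theorem}\label{thm}
\begin{enumerate}
\def\labelenumi{\rm(\theenumi)}
\item Let $\Delta$ be any lattice polygon with $g\geq3$. Every character of
positive volume whose image is not a lattice is $\Delta$-realisable.
Moreover, there is an integer $n(\Delta)$ such that every lattice character
of degree at least $n(\Delta)$ is $\Delta$-realisable.
\item Let $\Delta$ be any smooth lattice polygon and
$v=2\,\mathrm{area}(\Delta)$. There is an integer $d(\Delta)$ such that the
following holds for all $d\geq d(\Delta)$. A lattice character of degree
$n$ is $d\Delta$-realisable if
\[
n\geq\frac{vd^2}{9}+8vd ,
\]
and it is not $d\Delta$-realisable if
\[
n<\frac{vd^2}{9}+\frac{d-1}{18}\qquad\text{and}\qquad n\neq\frac{vd^2}{9}.
\]
\end{enumerate}
The numbers $n(\Delta)$ and $d(\Delta)$ do not depend on the lattice.
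\end{theorem}

\begin{rem}
For the standard triangle the theorem gives an absolute constant $c$ with
the following property. If $d\geq4$ and $n\geq d^2/9+cd$, then every
elliptic curve has a primitive cover of degree $n$ by a smooth plane curve
of degree $d$. The term $cd$ cannot be replaced by $o(d)$.
\end{rem}

By \cite[Theorem 1.2]{CDF}, the homologically marked differentials with a
given period character form a connected set, unless the character is a
lattice character of degree two. So the theorem has the following
geometric form.

\begin{cor}
Let $\Delta$ be a polygon with $g\geq3$, and let $\omega$ be a holomorphic
differential on an arbitrary Riemann surface of genus $g$. If the group of
periods of $\omega$ is not discrete, then $\omega$ can be deformed, with
all its periods kept constant, into a differential on a $\Delta$-curve.
The same holds for the lattice characters of degree $n\geq3$ which are
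realised in Theorem \ref{thm}.
\end{cor}

\subsection{Proof of the theorem}

(1) Let $\mathcal R$ be the interior of the set of $\Delta$-realisable
characters. It is invariant under $\mathrm{Sp}(2g,\ZZ)$ and $\CC^\times$,
and it contains the characters of Proposition \ref{open}. It suffices to
find a point of $\mathcal R$ in the orbit closure of the given character
$\chi$, which is described by Theorem \ref{kap}. Let $\Lambda$ be the
closure of the image of $\chi$. After scaling there are three cases.

(i) The case $\Lambda=\CC$. The set $\mathcal R$ is non-empty and invariant
under scaling, so it contains a character of volume $\vol\chi$.

(ii) The case $\Lambda=\RR+\ai\ZZ$. Choose a long primitive vector
$b\in\ZZ^g$ whose direction is close to that of $y_0$, and put
$\mu=\vol\chi/(x_0\cdot b)$. The character $(\mu x_0;\ai b)$ lies in the
orbit closure of $\chi$. It equals $\mu\,(x_0;\ai Ty)$ with
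$y=|y_0|\,b/|b|$ and $T=|b|/(\mu|y_0|)$. Here $y$ is close to $y_0$ and $T$
is large. So this character belongs to $\mathcal R$.

(iii) The case $\Lambda=\ZZ+\tau\ZZ$ with $\im\tau\geq\sqrt3/2$. As
$n\to\infty$ there are primitive vectors $b\in\ZZ^g$ with
\[
x_0\cdot b=n,\qquad b/n\to y_0/(x_0\cdot y_0).
\]
Indeed, in suitable integral coordinates $x_0\cdot b$ is the first
coordinate of $b$. The second can be chosen prime to $n$ within $o(n)$ of
any given value, by the sieve of Eratosthenes. Choose $b'\in\ZZ^g$ with
$|b'+(\re\tau)b|\leq\sqrt g$. The character $(x_0;b'+\tau b)$ has image
$\Lambda$ and degree $n$. It equals $(x_0;\ai Ty)$ with
\[
T=\frac{n\im\tau}{x_0\cdot y_0},\qquad y=\frac{b'+\tau b}{\ai T}.
\]
As $n\to\infty$ we have $T\to\infty$ and $y\to y_0$, uniformly in $\tau$.
So this character belongs to $\mathcal R$ for all $n\geq n(\Delta)$.
\medskip

(2) We use Corollary \ref{cover}. The negative statement is Proposition
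\ref{gap}. For large $d$ we have $vd^2/8+c_\Delta d<0.126\,vd^2$. Hence the
ranges of Corollary \ref{smallcor} and Proposition \ref{large} overlap, and
together they contain every $n\geq vd^2/9+8vd$. \qed

\appendix
\section{General Position}

We construct the data i)--iv) used in Section \ref{sec3}.

\subsection{One component}

Let $D_\rho$ be the boundary divisors of $S$. Let $\Gamma$ be a divisor
class with $\Gamma\cdot D_\rho\geq20$ for all $\rho$. In particular
$\Gamma$ is ample and $-K_S\cdot\Gamma\geq60$. Choose $\gamma\in\{1,2,3\}$
such that
\[
2\gamma-2+\Gamma\cdot(J-K_S)=3y,\qquad y\in\ZZ .
\]
Then $y\geq20$. By Riemann's existence theorem there is a connected cover
$\pi:Y\to E$ of genus $\gamma$ and degree $y$. The group $\Pic S$ is free,
$J-K_S\neq0$, and $\Pic^0Y$ is divisible. So there is a homomorphism
$\iota:\Pic S\to\Pic Y$ with
\[
\deg\iota(D)=\Gamma\cdot D,\qquad\iota(J-K_S)=\pi^*L\otimes K_Y^{-1}.
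\]
General sections of the bundles $\iota(D_\rho)$ are the homogeneous
coordinates of a map $\nu:Y\to S$ with $\nu^*=\iota$ \cite{Cox}.

These bundles have degree at least $20$. Their sections can therefore be
prescribed on any divisor of degree at most $15$, so the $1$-jets of $\nu$
at up to seven points vary independently. The usual dimension count gives
the following properties of a general $\nu$. It is an immersion, birational
onto a nodal curve $R_\nu\sim\Gamma$. Its image avoids any given finite set
and is transverse to any given reduced curve. The two points over a node
have distinct images in $E$, because the pairs with equal images form a
curve, whereas a node imposes two conditions. The same count applies to the
intersections with a component constructed earlier. These properties, apart
from those involving a given curve, also hold for a general $\nu$ with a
prescribed immersive $1$-jet at one point. The image of that point is then
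a smooth point of $R_\nu$, and other given points are avoided.

Since $H^1(\iota(D_\rho))=0$, the Euler sequence
$\bigoplus\OO(D_\rho)\to T_S\to0$ gives $H^1(\nu^*T_S)=0$. For the same
reason the coordinates of $\nu$ extend over any first order deformation of
$\iota$. This proves iii).

Consider the residue sequence
\[
0\to\OO(J)\to\OO(J+R_\nu)\to\omega_{R_\nu}(J-K_S)\to0 .
\]
We have $\nu_*K_Y\subset\omega_{R_\nu}$ and $H^1(J)=0$. So
$\pi^*(X_0,X_1,X_2)$ is the residue of a triple $\Xi$. This proves ii).
For fixed $(Y,\pi,\iota)$ the pairs $(\nu,\Xi)$ form an irreducible family,
namely an affine bundle over an open set of coordinates of $\nu$.

\begin{lemma}\label{span}
Let $Z'\subset S$ be a subscheme of length $l$. Then $3l$ general members
$\Xi$ of this family restrict to a basis of $H^0(\OO_{Z'}(J))^3$.
\end{lemma}
\begin{proof}
Otherwise a non-zero linear functional annihilates every $\Xi$ whose poles
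avoid $Z'$. It is a sum of differential operators evaluated at the points
of $Z'$. Choose a point $P$ where the operator is non-zero. Let $k$ be its
order and $\sigma\neq0$ its symbol, which is a triple of homogeneous
polynomials of degree $k$ on $T_P^*S$.

Prescribe a point $o\in Y$ and a tangent direction at $P$. Choose a family
$(\nu_t,\Xi_t)$ such that $\nu_0(o)=P$ is a smooth point of $R_{\nu_0}$
with that tangent, $R_{\nu_0}$ avoids the other points of $Z'$, and
$\nu_t(o)$ moves transversally. Near $P$ write $\Xi_t=\xi_t/r_t$, where
$r_t$ is an equation of $R_{\nu_t}$. The value of the functional on $\Xi_t$
is
\[
(-1)^kk!\ \frac{\sigma(dr_0)\cdot\xi_0(P)}{r_t(P)^{k+1}}+O(t^{-k}),
\]
and $r_t(P)$ has a simple zero at $t=0$. Hence
$\sigma(dr_0)\cdot\xi_0(P)=0$. The direction of $dr_0$ is arbitrary.
Independently of it, $\xi_0(P)$ represents the arbitrary point
$\pi(o)\in E$. Since $E$ spans $\PP^2$ we obtain $\sigma=0$, a
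contradiction.
\end{proof}

\subsection{All components}

Apply the construction once with $\Gamma=(dH-3J)/2-189\cdot20H$, which is
allowed for large $d$. This gives $Y_0$. Then apply it $189$ times with
$\Gamma=20H$. General choices satisfy i), ii) and iii).

To obtain iv), choose these $189$ components in three groups of $63$. The
scheme $Z\cup P$ has length $21$. By Lemma \ref{span}, the first group
gives a basis of $H^0(\OO_{Z\cup P}(J))^3$ for all $P$ outside a proper
closed subset of $S\setminus Z$. Choose one point in each irreducible
component of that subset. A general second group gives a basis at these
points, so only finitely many points $P$ remain. A general third group
gives a basis at all of them. Each group alone spans $H^0(\OO_Z(J))^3$,
which proves the last assertion of iv).

\end{document}
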